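\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Involutions and semigroup completions]{Involutions of Grassmannians
and the semigroup completion of classical groups: a short proof}
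\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertram and Kinyon proved that orthocomplementation is an
\emph{involution} of the associative geometry of a finite-dimensional
space, and deduced that the classical groups and their homotopes have
canonical semigroup completions. We prove their theorem by computing a
single orthogonal complement. We also show that its conjectured extension
to Hilbert spaces fails.
\end{abstract}

\maketitle

\section*{Introduction: The involution theorem revisited}

This note gives a short proof of two results of Bertram and Kinyon
(\cite{BeKi10b}, Theorem 5.6 and Corollary 5.10):
\begin{enumerate}
\item
in finite dimension over a skew-field, passing to orthogonal complements
reverses the five-variable product of subspaces, and over any ring one
inclusion remains true;
\item
consequently, the law of each classical group, and of each of its
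contractions (\emph{homotopes}), extends to a semigroup law on a
Grassmannian or a Lagrangian variety.
\end{enumerate}
The difficulty lies in (1). The only outside fact we need for it is that
a subspace of a finite-dimensional space with a non-degenerate form equals
its double orthogonal complement.

\subsection{A self-dual system of equations}

The product of five submodules $x,a,y,b,z$ of a module $W$ is the submodule
\begin{equation}\label{def}
\Gamma(x,a,y,b,z):=
\left\{ \omega \in W \,\middle|\,
\begin{array}{c}
\exists\, \xi \in x,\ \alpha \in a,\ \eta \in y,\ \beta \in b,\ \zeta \in z:\\
\omega = \zeta+\alpha = \zeta+\eta+\xi = \xi+\beta
\end{array}\right\},
\end{equation}
and the identity to be proved is
$$
\Gamma(x,a,y,b,z)^\perp=\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp).
$$
The idea is to treat the three equations in \eqref{def} together. They say
that $(\omega,\omega,\omega)$ lies in a certain submodule $S$ of $W^3$.
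When one writes down the conditions defining $S^\perp$, they turn out to
describe the product of the five orthogonal complements. The general
inclusion then comes from $S\subset S^{\perp\perp}$, and the equality from
$S=S^{\perp\perp}$.

\subsection{Contents}

Chapter 1 recalls, with proofs, what we need about $\Gamma$. In Chapter 2
we prove the involution theorem (Theorem \ref{main}), using from Chapter 1
only the reformulation \eqref{alt} of the definition. The ``restricted''
involutions over arbitrary rings follow (Corollary \ref{restricted}).
In Chapter 3 we deduce the semigroup completion (Corollary
\ref{completion}) and identify the matrix groups inside it (Proposition
\ref{matrix}). Chapter 4 contains the counterexample in Hilbert space.

\subsection{Related work}

The only earlier proof of Theorem \ref{main} known to us is the one in
Chapter 5 of \cite{BeKi10b}. It develops a calculus of multivalued
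projections (Lemmas 5.2--5.4), expresses $\Gamma$ in this calculus (Theorem
5.5), computes adjoint relations (Lemmas 5.7--5.9), and obtains equality by
conjugating an auxiliary projection. It also relies on an inversion formula
from \cite{BeKi10a} and on Arens' theorem on the adjoint of a product of
linear relations \cite{Ar61}. None of these is used here.

The principle behind our argument, that duality exchanges images and
inverse images, is classical. It also underlies the duality of linear
relations (\cite{Ar61}; see \cite{We15}, Section 3.2), the implicit duality
theorem of network theory (\cite{Na21}, Theorem 11), and elementary duality
in the model theory of modules \cite{Pr88}. Our contribution is the
observation that the system \eqref{def}, taken as a whole, is its own dual.
A reader familiar with networks will recognize in it a Wheatstone bridge,
with potentials $0,\xi,\alpha,\omega$. Planar duality has been applied to
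submodule lattices by Cz\'edli \cite{Cz24}.

The results of Chapter 1 are due to Bertram and Kinyon \cite{BeKi10a}.
Formula \eqref{alt} is among the equivalent forms of \eqref{def} listed in
\cite{Be12}, and the viewpoint of two equivalence relations is that of
\cite{Be14}. Chapter 3 follows the constructions of \cite{BeKi10a,BeKi10b},
with direct verifications. For recent work on the underlying
compactifications of the non-degenerate classical groups, see \cite{CL26}.

\begin{notation}
We fix a unital ring $\B$ and a right $\B$-module $W$, and denote by $\cX$
the set of all submodules of $W$. For $a,b\in\cX$, the set of common
complements of $a$ and $b$ is $C_{ab}$, and $v\equiv_a w$ means $v-w\in a$.
A \emph{form} is a map $\la\,,\ra:W\times W\to\B$ that is sesquilinear with
respect to an involution $s\mapsto\overline s$ of $\B$ (possibly the
identity), linear in the second variable, and Hermitian or skew-Hermitian.
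Orthogonality is thus a symmetric relation.
\end{notation}

\section{The product map}

In \eqref{def} we must have $\alpha=\xi+\eta$ and $\beta=\zeta+\eta$.
Eliminating these two variables and changing the sign of $\eta$, we get
\begin{equation}\label{alt}
\Gamma(x,a,y,b,z)=
\left\{ \xi-\eta+\zeta \,\middle|\,
\begin{array}{c}
\xi\in x,\ \eta\in y,\ \zeta\in z,\\
\xi-\eta\in a,\ \zeta-\eta\in b
\end{array}\right\}.
\end{equation}
In particular, $\Gamma(x,a,y,b,z)=\Gamma(z,b,y,a,x)$.

\begin{definition}
A \emph{semitorsor} is a set with a ternary product satisfying
\begin{equation}\label{para}
((x_1x_2x_3)x_4x_5)=(x_1(x_4x_3x_2)x_5)=(x_1x_2(x_3x_4x_5)).
\end{equation}
It is a \emph{torsor} if also $(xxz)=z=(zxx)$. For a fixed element $o$, the
law $xz:=(xoz)$ makes a semitorsor into a semigroup, and a torsor into a
group with unit $o$ and inversion $x\mapsto(oxo)$.
\end{definition}

\begin{proposition}[\cite{BeKi10a}]\label{torsor}
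Fix $a,b\in\cX$ and put $(xyz):=\Gamma(x,a,y,b,z)$.
\begin{enumerate}
\item With this product, $\cX$ is a semitorsor, denoted by $\cX_{ab}$.
\item The subset $C_{ab}$ is stable, and $(xxz)=z=(zxx)$ for all
$x\in C_{ab}$, $z\in\cX$. In particular, $C_{ab}$ is a torsor.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a sequence of vectors a \emph{chain} if
$\omega_1\equiv_a\omega_2\equiv_b\omega_3\equiv_a\cdots$, with $a$ and $b$
alternating. By \eqref{alt}, $(xyz)$ consists of the alternating sums
$\omega$ of the chains $(\xi,\eta,\zeta)\in x\times y\times z$. Such a sum
satisfies
\begin{equation}\label{ends}
\omega\equiv_a\zeta,\qquad \omega\equiv_b\xi .
\end{equation}

(1) Each term of \eqref{para} is the set of alternating sums of chains
$(\omega_1,\dots,\omega_5)$ in $x_1\times\dots\times x_5$. Indeed, the
element $\omega$ of the inner bracket is subject, respectively, to
$$
\omega\equiv_a\omega_4;\qquad
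\omega_1\equiv_a\omega\equiv_b\omega_5;\qquad
\omega_2\equiv_b\omega .
$$
By \eqref{ends}, these conditions are equivalent to
$$
\omega_3\equiv_a\omega_4;\qquad
\omega_1\equiv_a\omega_2,\ \ \omega_4\equiv_b\omega_5;\qquad
\omega_2\equiv_b\omega_3,
$$
which are in each case the links of the chain not already imposed.

(2) If $x,y,z\in C_{ab}$, each $\zeta\in z$ ends exactly one chain in
$x\times y\times z$. By \eqref{ends}, $(xyz)$ therefore meets each class
modulo $a$ exactly once, so it is a complement of $a$. If $x\in C_{ab}$ and
$z$ is arbitrary, each $\zeta\in z$ ends exactly one chain in
$x\times x\times z$. This chain has $\xi=\eta$, whence $(xxz)=z$. The
remaining assertions follow from the symmetry noted after \eqref{alt}.
\end{proof}

\section{Orthocomplementation maps}

\subsection{The involution theorem}

\begin{definition}
An \emph{involution} of $\cX$ is a map $\tau:\cX\to\cX$ such that
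$\tau^2=\mathrm{id}$ and, for all $x,a,y,b,z\in\cX$,
$$
\tau\,\Gamma(x,a,y,b,z)=\Gamma(\tau x,\tau b,\tau y,\tau a,\tau z)
\quad\bigl(=\Gamma(\tau z,\tau a,\tau y,\tau b,\tau x)\bigr).
$$
\end{definition}

\begin{theorem}\label{main}
Let $W$ be equipped with a form.
\begin{enumerate}
\item For all $x,a,y,b,z\in\cX$,
\begin{equation}\label{incl}
\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)\subset
\Gamma(x,a,y,b,z)^\perp .
\end{equation}
\item If $\B$ is a skew-field, $W=\B^n$ and the form is non-degenerate,
then \eqref{incl} is an equality, and $x\mapsto x^\perp$ is an involution
of $\cX$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\Gamma:=\Gamma(x,a,y,b,z)$ and
$\Gamma':=\Gamma(x^\perp,b^\perp,y^\perp,a^\perp,z^\perp)$. In the
orthogonal sum $W^3$ consider the submodule
$$
S:=\{(\zeta+\alpha,\ \zeta+\eta+\xi,\ \xi+\beta)\mid
\xi\in x,\ \alpha\in a,\ \eta\in y,\ \beta\in b,\ \zeta\in z\}.
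$$
Letting the five parameters vary one at a time, we see that
$(p,q,r)\in S^\perp$ if and only if
$$
q+r\in x^\perp,\quad q\in y^\perp,\quad p+q\in z^\perp,\quad
r\in b^\perp,\quad p\in a^\perp .
$$
After the invertible substitution $(\xi,\eta,\zeta)=(q+r,\,q,\,p+q)$, these
are exactly the five conditions in the description \eqref{alt} of
$\Gamma'$. Hence
$$
\Gamma'=\{p+q+r\mid (p,q,r)\in S^\perp\}.
$$
Now $\la p+q+r,\omega\ra=\la(p,q,r),(\omega,\omega,\omega)\ra$. Together
with \eqref{def}, this gives
$$
\omega\in\Gamma\iff(\omega,\omega,\omega)\in S,
\qquad
\omega\in(\Gamma')^\perp\iff(\omega,\omega,\omega)\in S^{\perp\perp}.
$$
Since $S\subset S^{\perp\perp}$, the submodules $\Gamma$ and $\Gamma'$ are
orthogonal, which is (1).

Under the assumptions of (2), every subspace $U$ of $W$ or of $W^3$
satisfies $\dim U^\perp=\operatorname{codim}U$, hence $U^{\perp\perp}=U$.
Taking $U=S$ gives $\Gamma=(\Gamma')^\perp$, and so $\Gamma^\perp=\Gamma'$.
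\end{proof}

\subsection{General base rings}

Theorem 2.2 of \cite{BeKi10b} has a separate proof there, but it also
follows from \eqref{incl}. It involves the dilations
$$
\Pi_s(x,a,y):=\{\xi+\alpha s\mid \xi\in x,\ \alpha\in a,\ \xi+\alpha\in y\},
$$
where $x,y$ are complements of $a$ and $s=\overline s$ is a central scalar.
Here $y$ is the graph of a linear map $x\to a$, and $\Pi_s(x,a,y)$ is the
graph of $s$ times that map, so it is again a complement of $a$.

\begin{corollary}\label{restricted}
Let $\B$ be any ring with involution, and let $W=\B^n$ carry a form with
invertible matrix. Then $\perp$ is a \emph{restricted involution} of the
set of complemented submodules: it preserves complementary pairs, its
square is the identity, it commutes with the maps $\Pi_s$, and \eqref{incl}
is an equality whenever $x,y,z\in C_{ab}$.
\end{corollary}

\begin{proof}
The form identifies $W$ with its dual, so $W=x\oplus a$ implies
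$W=x^\perp\oplus a^\perp$. For the rest, note that two complements of the
same submodule are equal as soon as one contains the other. This applies to
$x\subset x^{\perp\perp}$, because
$x^{\perp\perp}\cap a\subset x^{\perp\perp}\cap a^{\perp\perp}=0$.
It applies to the two sides of \eqref{incl}, which are complements of
$a^\perp$ by Proposition \ref{torsor}(2). Finally, it applies to
$\Pi_s(x^\perp,a^\perp,y^\perp)\subset\Pi_s(x,a,y)^\perp$. This last
inclusion holds since, with primes marking the parameters of the left side,
$$
\la\xi'+\alpha's,\xi+\alpha s\ra
=s\bigl(\la\alpha',\xi\ra+\la\xi',\alpha\ra\bigr)
=s\la\xi'+\alpha',\xi+\alpha\ra=0.
$$
\end{proof}

\begin{remark}
The proof of Theorem \ref{main}(2) uses only $U^{\perp\perp}=U$. It
therefore applies to forms with invertible matrix over any quasi-Frobenius
ring, such as $\Z/m\Z$ with $m\geq2$. Over such a ring every module embeds
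in a free one (\cite{La99}, \S15). Hence every submodule $U$ of $\B^k$ is
an intersection of kernels of linear forms, and $U^{\perp\perp}=U$.
\end{remark}

\section{Completion of the classical torsors}

In this chapter $\B$ is a skew-field and $W$ is finite-dimensional.

\subsection{The Lagrangian semitorsors}

Given a non-degenerate form on $W$ and $a\in\cX$, put
$$
\cY:=\{x\in\cX\mid x^\perp=x\},\qquad \cG(a):=\cY\cap C_{a,a^\perp}.
$$
The sets $\cG(a)$ are the torsors $\cG(\tau;a)$ of \cite{BeKi10b}, with
$\tau$ the orthocomplementation map.

\begin{corollary}\label{completion}
For every $a\in\cX$, the set $\cY$ is a subsemitorsor of $\cX_{a,a^\perp}$,
and $\cG(a)$ is a torsor. For each $o\in\cG(a)$, the group law of
$(\cG(a),o)$ thus extends to the semigroup law $xz=\Gamma(x,a,o,a^\perp,z)$
on $\cY$, with unit $o$. If $\B$ is $\R$, $\C$ or $\bH$, with an
$\R$-linear involution, then $\cY$ is compact and $\cG(a)$ is open in it.
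\end{corollary}

\begin{proof}
For $x,y,z\in\cY$, Theorem \ref{main} gives
$$
\Gamma(x,a,y,a^\perp,z)^\perp=\Gamma(x,a^{\perp\perp},y,a^\perp,z)
=\Gamma(x,a,y,a^\perp,z).
$$
So $\cY$ is stable, and the algebraic assertions follow from Proposition
\ref{torsor}. The elements of $\cY$ are the totally isotropic subspaces of
dimension $\frac12\dim W$, which form a closed subset of the compact
Grassmannian. Being complementary to a given subspace is an open condition.
\end{proof}

\begin{remark}
Compactness of $\cY$ is the sense in which Section 0.3 of \cite{BeKi10b}
calls it a compactification. Density cannot be required for every $a$: if
$a$ is an isotropic line in a real quadratic plane of signature $(1,1)$,
then $\cY$ has two points and $\cG(a)$ has one.
\end{remark}

\subsection{The classical groups and their homotopes}

For a $q\times p$ matrix $A$ over $\B$, the general linear homotope is
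$$
\Gl_{p,q}(A):=\{X\in M(p,q;\B)\mid 1-AX\text{ invertible}\},
\quad X\cdot_AZ:=X+Z-XAZ .
$$
Write $X^*:=\overline X^t$. If $p=q=n$ and $A^*=\eps A$ with $\eps=\pm1$,
put
$$
\UU_n^\eps(A):=\{X\in\Gl_{n,n}(A)\mid X^*+\eps X=X^*AX\}.
$$
The condition says that $\eps X^*$ is the inverse $-X(1-AX)^{-1}$ of $X$
for the law $\cdot_A$. These are therefore the $A$-unitary ($\eps=1$) and
$A$-symplectic ($\eps=-1$) groups of \cite{BeKi10b}, Section 0.2. They
comprise the orthogonal, (half-)symplectic and unitary families.

\begin{proposition}\label{matrix}
In $W=\B^q\oplus\B^p$, let $a:=0\oplus\B^p$ and
$b:=\{(Aw,w)\mid w\in\B^p\}$, and let $g_X:=\{(v,Xv)\mid v\in\B^q\}$ be the
graph of $X$.
\begin{enumerate}
\item The map $X\mapsto g_X$ is an isomorphism from $\Gl_{p,q}(A)$ onto
$(C_{ab},g_0)$.
\item If $p=q=n$ and $A^*=\eps A$, it carries $\UU_n^\eps(A)$ onto
$(\cG(a),g_0)$, for the non-degenerate form
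$$
\la(v,w),(v',w')\ra_A:=\eps v^*w'+w^*(v'-Aw').
$$
\end{enumerate}
Thus each of these groups has a semigroup completion, $\cX$ in case
\emph{(1)} and $\cY$ in case \emph{(2)}.
\end{proposition}

\begin{proof}
(1) The complements of $a$ are the graphs $g_X$. Since $b$ is the kernel of
the surjection $(v,w)\mapsto v-Aw$, the graph $g_X$ is a complement of $b$
if and only if $1-AX$ is invertible. The chains in
$g_X\times g_0\times g_Z$ are the triples $(u,Xu)$, $(u,0)$, $(v,Zv)$ with
$u=(1-AZ)v$. Their alternating sums are the vectors $(v,(X\cdot_AZ)v)$, so
$(g_Xg_0g_Z)=g_{X\cdot_AZ}$.

(2) The matrix
$\left(\begin{smallmatrix}0&\eps\\ 1&-A\end{smallmatrix}\right)$ of the
form is $\eps$-Hermitian and invertible. Setting $v=0$ shows that
$a^\perp=b$. As $\dim g_X=n$, we have $g_X\in\cY$ if and only if
$$
\la(v,Xv),(v',Xv')\ra_A=v^*(\eps X+X^*-X^*AX)v'
$$
vanishes for all $v,v'$, that is, if and only if $X^*+\eps X=X^*AX$.
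\end{proof}

\begin{remark}
Suppose $A=C+\eps C^*$; if $2\neq0$ in $\B$, take $C=A/2$. Then
$(v,w)\mapsto(v-Cw,w)$ is an isometry from $\la\,,\ra_A$ to $\la\,,\ra_0$
fixing $g_0$. It moves the completion to the Lagrangian variety of
$\la\,,\ra_0$, which is the same for all these homotopes; only the
parameter $\{(-Cw,w)\mid w\in\B^n\}$ depends on $A$. This change of
coordinates corresponds to the translation in Theorem 3.3 of
\cite{BeKi10b}.
\end{remark}

\section{The Hilbert Grassmannian}

Let $H$ be a real or complex Hilbert space, and equip $W=H\oplus H$ with
the form $\la(f,g),(h,k)\ra=(f\,|\,k)-(g\,|\,h)$. At the end of Chapter 5 of
\cite{BeKi10b} it is conjectured that Theorem \ref{main}(2) persists for
closed subspaces of $W$. The familiar fact that a sum of self-adjoint
operators need not be essentially self-adjoint rules this out, even if one
replaces $\Gamma$ by its closure.

\begin{proposition}
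For $H=L^2[0,1]$ there are closed subspaces $x,a,y,b,z$ of $W$, each equal
to its orthogonal complement, such that $\Gamma:=\Gamma(x,a,y,b,z)$
satisfies $\Gamma^\perp\neq\overline\Gamma$.
\end{proposition}

\begin{proof}
Take $a=b=0\oplus H$ and $y=H\oplus0$. Let $x$ and $z$ be the graphs of
$f\mapsto f''$ on the functions in the Sobolev space $W^{2,2}[0,1]$
satisfying Dirichlet and Neumann boundary conditions, respectively. Both
operators are self-adjoint, so $x^\perp=x$ and $z^\perp=z$. By \eqref{alt},
$$
\Gamma=\{(f,2f'')\mid f\in W^{2,2}[0,1],\ f(0)=f(1)=f'(0)=f'(1)=0\}.
$$
Integration by parts shows that $(h,2h'')\in\Gamma^\perp$ for every
polynomial $h$. So $(1,0)$ and $(t^2,4)$ both lie in $\Gamma^\perp$. Since
$\la(1,0),(t^2,4)\ra=4\neq0$, the vector $(1,0)$ is not in
$\overline\Gamma$.
\end{proof}

\end{document}
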